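\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]

\title[Logarithmic differences]{Logarithmic differences by averaging over disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30D35; Secondary 31A05, 39A10}

\begin{document}

\begin{abstract}
We give a short proof of the lemma on logarithmic differences of Zheng
and Korhonen, which covers $\delta$-subharmonic functions up to
hyper-order one and minimal hyper-type. The function is compared with
its averages over disks, so that neither the Poisson--Jensen formula nor
the shift invariance of the counting function is needed. The constant
becomes smaller and the admissible shifts larger. We also recover the
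shift invariance. Finally, an example shows that a supplementary
assertion of the original theorem, on upper density, fails with the rate
stated there; we prove it with a corrected rate.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Nevanlinna theory is used to select those difference equations that
possess a meromorphic solution $w$ of slow growth \cite{AHH}. The basic
tool is the lemma on logarithmic differences, which says that
$m(r,w_c/w)$ is small compared with $T(r,w)$. Here and below $g_c(z)$
means $g(z+c)$. The lemma was proved for finite order by Halburd and
Korhonen \cite{HK} and by Chiang and Feng \cite{CF}. It was extended to
hyper-order less than one in \cite{HKT}, and to
$\log T(r,w)\le r/(\log r)^{2+\nu}$, $\nu>0$, in \cite{KTZZ}. It fails
for $w=\exp(e^z)$, since then $m(r,w_1/w)=(e-1)T(r,w)$. Zheng and
Korhonen \cite{ZK} reached the natural limit, a characteristic $T$ with
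\begin{equation}\label{min}
\liminf_{r\to\infty}\frac{\log T(r)}{r}=0 .
\end{equation}

Their theorem concerns a $\delta$-subharmonic function $u$ on
$\mathbb C$, that is, a difference of two subharmonic functions. Write
\[
I(r,g)=\frac1{2\pi}\int_0^{2\pi}g(re^{i\theta})\,{\rm d}\theta,
\qquad m_s(r,u)=I(r,u^+),
\]
and let $T_s(r,u)$ be the characteristic of $u$, recalled in Section~2.
For $u=\log|w|$ we have $T_s(r,u)=T(r,w)$ and
$m_s(r,u_c-u)=m(r,w_c/w)$. With a non-decreasing unbounded function $T$
and a number $\varepsilon>0$ we associate
\[
\phi(r)=\max_{1\le t\le r}\frac{t}{\max\{1,\log T(t)\}},\qquad
\phi_\varepsilon(r)=\frac{r}{(\log\log T(r))^{1+\varepsilon}\log T(r)} .
\]
The following is \cite[Theorem 3.2]{ZK}, whose meromorphic case is
\cite[Theorems 1.2 and 1.3]{ZK}. All our references to \cite{ZK} are to
its arXiv version.

\begin{thmA}
Let $u$ be a non-constant $\delta$-subharmonic function on $\mathbb C$,
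$T(r)=T_s(r,u)$, $0<\delta<1/2$ and $\varepsilon>0$.
\begin{itemize}
\item[(a)] If \eqref{min} holds, then outside a set of zero lower
density, independent of $c$,
\[
m_s(r,u_c-u)\le 436e(1+|c|)\,\phi(r)^{-\delta}\,T(r).
\]
\item[(b)] The same inequality holds with $\phi_\varepsilon$ in place
of $\phi$, outside a set of finite logarithmic measure, whenever
$\phi_\varepsilon(r)>1$.
\end{itemize}
\end{thmA}

It is understood that $r$ is large in terms of $c$. The proof in
\cite{ZK} assumes $6|c|\le\phi(r)^\delta$ in (a) and
$6|c|\le\phi_\varepsilon(r)^\delta$ in (b). Example~\ref{ex2} shows
that neither a bound on $c$ nor the condition $\phi_\varepsilon(r)>1$
can be dropped.

The earlier proofs known to us all start from the Poisson--Jensen
formula. That of \cite{ZK} goes through identities for Green functions,
an estimate for the difference of two Poisson kernels, a comparison of
the counting functions of $u$ and $u_c$, and two separate growth lemmas.
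Cao and Xu \cite{CX} treat the qualitative form $o(T(r,w))$ for
meromorphic functions of several variables, using a Poisson--Jensen
estimate of Korhonen and a growth lemma of \cite{ZK}. We use only the
sub-mean value inequality, Jensen's formula and one covering argument,
and we obtain somewhat more.

\begin{thm}\label{main}
Let $u$ be a non-constant $\delta$-subharmonic function on $\mathbb C$,
$T(r)=T_s(r,u)$, $0<\delta<1/2$ and $\varepsilon>0$. Choose $L$ in one
of the following ways:
\begin{itemize}
\item[(1)] $L(r)=\phi(r)^{2\delta}$, provided that \eqref{min} holds;
\item[(2)] $L(r)=(r/\log T(r))^{2\delta}$, provided that
$\log T(r)=o(r)$;
\item[(3)] $L(r)=\phi_\varepsilon(r)$, with no assumption on the growth.
\end{itemize}
Then there is a set $E\subset[1,\infty)$, independent of $c$, such that
\begin{equation}\label{est}
I(r,|u_c-u|)\le72\left(\frac{|c|}{L(r)}\right)^{1/2}T(r)
\qquad\text{for }r\notin E,\ \ |c|\le\frac{L(r)}4 .
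\end{equation}
The set $E$ has zero lower density in case {\rm(1)}, zero upper density
in case {\rm(2)}, and finite logarithmic measure in case {\rm(3)}.
\end{thm}

The lower and upper densities of $E$ are the lower and upper limits of
$|E\cap[1,R]|/R$ as $R\to\infty$, and its logarithmic measure is
$\int_E{\rm d}t/t$.

Theorem A follows with $36$ in place of $436e$, because
$2|c|^{1/2}\le1+|c|$. Part (a) is case (1), where $\phi(r)\to\infty$.
For (b), use case (3) with $\varepsilon/2$. If $\phi_\varepsilon(r)>1$
and $r$ is large, then
\[
L(r)=\phi_\varepsilon(r)(\log\log T(r))^{\varepsilon/2}
\ge\phi_\varepsilon(r)^{2\delta}.
\]
In both parts the range of $c$ in \eqref{est} eventually contains any
fixed $c$, and also all $|c|\le\phi(r)^\delta$, respectively
$|c|\le\phi_\varepsilon(r)^\delta$.

Case (3) also contains \cite[Theorem 1.4]{ZK}. Indeed, if
\begin{equation}\label{log}
(\log r)^{1+\varepsilon}\log T(r)=o(r),
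\end{equation}
then $\log\log T(r)\le\log r$ for large $r$. Hence the right side of
\eqref{est} is $o(T(r))$ as soon as
$|c|=o\big(r/((\log r)^{1+\varepsilon}\log T(r))\big)$.

One assertion of \cite{ZK} has to be corrected. Theorem 1.2 there adds
that the exceptional set in (a) has zero \emph{upper} density when
$\log T(r)=o(r)$. With the rate
$\phi(r)^{-\delta}$, written there as
$(\min_{1\le t\le r}t^{-1}\log T(t))^\delta$, this is false; see
Example~\ref{ex1}. Case (2) shows that it becomes true when the minimum
is replaced by the value at $t=r$. In particular, the usual form of the
assertion, $m(r,w_c/w)=o(T(r,w))$ outside a set of zero upper density,
is valid.

The idea of the proof is to replace $u$ by its average over a disk. For
a subharmonic function the error has a fixed sign, so Jensen's formula
controls its mean. The average itself changes little under a shift,
since two large disks with nearby centers almost coincide. The last
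observation is the one in Nelson's proof of Liouville's theorem
\cite{Nelson}. Bounding the error of averaging by the Riesz mass is a
standard device of potential theory; see, for instance, \cite{GKZ}. The
balancing of two terms by an intermediate length already appears in
\cite{ZK}, and our growth lemma is a form of Borel's classical argument.

Theorem~\ref{main} is the combination of Lemmas~\ref{borel}
and~\ref{key}. The shift invariance proved in \cite{ZK} is no longer
needed for it, but follows quickly from Lemma~\ref{borel}, and we include
it as Theorem~\ref{shift}. We do not revisit the applications to
difference equations.

\section{Growth and shift invariance of $N_s$ and $T_s$}

We recall some standard facts from \cite{HaKe}. Let $B(a,t)$ be the open
disk with center $a$ and radius $t$. For a subharmonic function
$v\not\equiv-\infty$ on $\mathbb C$, let $n(t,v)$ be the mass of
$\frac1{2\pi}\Delta v$ in $B(0,t)$. The function $v$ is integrable on
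every circle, and Jensen's formula reads
\[
I(R,v)-I(r,v)=\int_r^R\frac{n(t,v)}t\,{\rm d}t,\qquad 0<r<R .
\]
Thus $I(r,v)$ is continuous and non-decreasing, and
\begin{equation}\label{jensen}
\frac{R-r}{R}\,n(r,v)\le I(R,v)-I(r,v)\le\frac{R-r}{r}\,n(R,v).
\end{equation}
Since $B(c,t)\subset B(0,t+|c|)$, we also have
\begin{equation}\label{mass}
n(t,v_c)\le n(t+|c|,v).
\end{equation}

A $\delta$-subharmonic function can be written as $u=p-q$, where $p$ and
$q$ are subharmonic, $\Delta p=(\Delta u)^+$ and
$\Delta q=(\Delta u)^-$. Its counting function and characteristic are
\[
N_s(r,u)=\int_0^r\frac{n(t,q)-n(0+,q)}t\,{\rm d}t+n(0+,q)\log r,\qquad
T_s=m_s+N_s .
\]
(Should the integral diverge, take $\int_1^r n(t,q)\,{\rm d}t/t$
instead; nothing below changes.) After adding the same constant to $p$
and $q$, we have
\begin{equation}\label{rep}
N_s(r,u)=I(r,q),\qquad T_s(r,u)=I(r,\max\{p,q\}).
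\end{equation}
So $T_s$ is continuous and non-decreasing. It is unbounded unless $u$ is
constant. For if it is bounded, Jensen's formula shows that $p$, $q$ and
$\max\{p,q\}$ are harmonic, and then $u^+$ and $u^-$ are non-negative
harmonic functions on $\mathbb C$.

\begin{lem}\label{borel}
Let $T\ge0$ be continuous, non-decreasing and unbounded on $[1,\infty)$,
and let $L$ be chosen as in Theorem~\ref{main}. Then
\[
L(r)\le r\qquad\text{and}\qquad T(r+L(r))\le eT(r)
\]
outside a set $E$ of the size stated in that theorem.
\end{lem}

\begin{proof}
Fix $r_0$ with $\log T(r_0)\ge3$, so that $L(r)\le r$ for $r\ge r_0$.
Let $E$ be the union of $[1,r_0)$ and the sets
\[
F_k=\{r\ge r_0:\ k\le\log T(r)<k+1,\ \ T(r+L(r))>eT(r)\},
\qquad k=3,4,\dots
\]
Only those with $k\le\log T(R)$ meet $[1,R]$. If $r,s\in F_k$, then
$\log T(s)<k+1<\log T(r+L(r))$, and therefore
\begin{equation}\label{diam}
s<r+L(r).
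\end{equation}

(1) Here $L$ is non-decreasing, so each $F_k\cap[1,R]$ has diameter at
most $L(R)$, and
\[
|E\cap[1,R]|\le r_0+\phi(R)^{2\delta}\log T(R).
\]
By \eqref{min}, $\phi\to\infty$. Hence there are arbitrarily large $R$
with $\phi(R)=R/\log T(R)$, and for these the bound is
$r_0+R\phi(R)^{2\delta-1}=o(R)$.

(2) On $F_k\cap[1,R]$ we have $L\le(R/k)^{2\delta}$. By \eqref{diam},
\[
|E\cap[r_0,R]|\le\sum_{3\le k\le\log T(R)}\Big(\frac Rk\Big)^{2\delta}
\le\frac{R}{1-2\delta}\Big(\frac{\log T(R)}R\Big)^{1-2\delta}=o(R).
\]

(3) By \eqref{diam},
$\log(s/r)<L(r)/r\le 1/(k(\log k)^{1+\varepsilon})$ for $r,s\in F_k$.
The last quantity bounds the logarithmic measure of $F_k$, and it is
summable.
\end{proof}

The next theorem contains \cite[Theorems 1.1 and 2.1]{ZK}. It is not used
in Section~3. The first step of its proof is classical \cite{GO}.

\begin{thm}\label{shift}
Let $V$ stand for $N_s$ or $T_s$, and suppose that $V(r)=V(r,u)$ is
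unbounded. Then, for all fixed $c\in\mathbb C$ and $h>0$,
\[
V(r,u_c)\sim V(r)\sim V(r+h),\qquad r\to\infty,\ r\notin E .
\]
Here $E$ has zero lower density if $V$ satisfies \eqref{min}, zero upper
density if $\log V(r)=o(r)$, and finite logarithmic measure if $V$
satisfies \eqref{log}. If the condition is imposed on $T_s$ and $N_s$ is
unbounded, one set $E$ serves for both functions.
\end{thm}

\begin{proof}
By \eqref{rep}, $V(r)=I(r,v)$ and $V(r,u_c)=I(r,v_c)+O(1)$ for a
subharmonic $v$. By \eqref{mass},
$n(t-|c|,v)\le n(t,v_c)\le n(t+|c|,v)$ for $t>|c|$. Integrate against
${\rm d}t/t$. Since $t\pm|c|\sim t$ and $V\to\infty$, we get
\[
(1+o(1))V(r-|c|)\le V(r,u_c)\le(1+o(1))V(r+|c|).
\]
So it suffices to estimate $V(r+h)-V(r-h)$. Apply Lemma~\ref{borel} to
$V$, with $\delta=1/4$. In each of the three cases $L=L(r)\to\infty$.
For large $r\notin E$, two applications of \eqref{jensen} give
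\[
V(r+h)-V(r-h)\le\frac{2h}{r-h}\,n\Big(r+\frac L2,v\Big)
\le\frac{2h}{r-h}\cdot\frac{4r}{L}\,V(r+L)=o(V(r)).
\]
For the last assertion, apply the lemma instead to $N_sT_s\le T_s^2$.
If this product grows by a factor at most $e$, so does each of its
factors.
\end{proof}

\section{Difference of a $\delta$-subharmonic function}

Keep the representation $u=p-q$ of \eqref{rep}, and put
\[
S(r)=2T_s(r,u)-I(1,p+q)=I(r,|u|)+I(r,p+q)-I(1,p+q).
\]
The two expressions agree because $2\max\{p,q\}=|u|+p+q$. As $S(r)$ and
$I(r,p+q)$ are non-decreasing,
\begin{equation}\label{S}
I(t,|u|)\le S(R),\qquad I(R,p+q)-I(t,p+q)\le S(R)\qquad(1\le t\le R).
\end{equation}

\begin{lem}\label{key}
If $r\ge2$ and $0<4|c|\le L\le r$, then
\[
I(r,|u_c-u|)\le12\Big(\frac{|c|}L\Big)^{1/2}S(r+L).
\]
\end{lem}

\begin{proof}
Put $\rho=\frac12(|c|L)^{1/2}$, so that $|c|\le\rho\le L/4$. Let $\sigma$
denote area, and let
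\[
Ag(z)=\frac1{\pi\rho^2}\int_{B(0,\rho)}g(z+\zeta)\,{\rm d}\sigma(\zeta)
\]
be the average of $g$ over $B(z,\rho)$. We estimate the three terms in
\[
u_c-u=(u_c-Au_c)+(Au_c-Au)+(Au-u).
\]
If $D$ is a disk or an annulus centered at $0$, and $g$ is subharmonic or
non-negative, the substitution $\zeta\mapsto\zeta e^{i\theta}$ and
Fubini's theorem give
\begin{equation}\label{rot}
\frac1{2\pi}\int_0^{2\pi}\!\!\int_Dg(re^{i\theta}+\zeta)
\,{\rm d}\sigma(\zeta)\,{\rm d}\theta
=\int_DI(|r+\zeta|,g)\,{\rm d}\sigma(\zeta).
\end{equation}

\emph{The outer terms.} If $v$ is subharmonic, then $Av\ge v$, while
$I(r,Av)\le I(r+\rho,v)$ by \eqref{rot}. Hence, by \eqref{jensen},
\[
I(r,|Av-v|)\le I(r+\rho,v)-I(r,v)\le\frac\rho r\,n(r+\rho,v).
\]
Add these inequalities for $v=p,\,q,\,p_c,\,q_c$. Using \eqref{mass} and
$\rho+|c|\le L/2$, and then \eqref{jensen} and \eqref{S}, we obtain
\begin{align*}
I(r,|u_c-Au_c|)+I(r,|Au-u|)&\le\frac{2\rho}r\,n\Big(r+\frac L2,\,p+q\Big)\\
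&\le\frac{2\rho}r\cdot\frac{r+L}{L/2}\,S(r+L)\le\frac{8\rho}L\,S(r+L).
\end{align*}

\emph{The middle term.} The disks $B(c,\rho)$ and $B(0,\rho)$ differ only
within the annulus $D=\{\rho-|c|\le|\zeta|\le\rho+|c|\}$, whose area is
$4\pi\rho|c|$. Thus
\[
|Au_c(z)-Au(z)|\le\frac1{\pi\rho^2}\int_D|u(z+\zeta)|\,{\rm d}\sigma(\zeta).
\]
For $\zeta\in D$ we have $1\le r-L/2\le|r+\zeta|\le r+L$. So \eqref{rot}
and \eqref{S} give
\[
I(r,|Au_c-Au|)\le\frac{4|c|}\rho\,S(r+L).
\]
Finally, $8\rho/L+4|c|/\rho=12(|c|/L)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E$ be the set of Lemma~\ref{borel}. Since $2e<6$ and $T\to\infty$,
we can add a bounded interval to $E$ so that every $r\notin E$ satisfies
$r\ge2$ and
\[
S(r+L(r))\le2eT(r)-I(1,p+q)\le6T(r).
\]
Now \eqref{est} is Lemma~\ref{key} with $L=L(r)$, the case $c=0$ being
trivial.
\end{proof}

We finish with the two examples announced in Section~1. In both,
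$w=e^g$, where $g$ is entire with non-negative Taylor coefficients. Then
$g(0)\le T(r,w)\le g(r)$.

\begin{exa}\label{ex1}
\emph{There is an entire function $w$ with $\log T(r,w)=o(r)$ such that,
for any $K>0$ and $\delta>0$, the inequality
$m(r,w_1/w)\le K\phi(r)^{-\delta}T(r,w)$ fails on a set of upper density
at least $1/3$.}

Take $n_k=2^{4^k}$, $r_k=kn_k$ and
\[
g(z)=3+\sum_{k=1}^\infty\Big(\frac z{r_k}\Big)^{n_k}.
\]
From $x\le e^{x-1}$ we get $(r/r_k)^{n_k}\le e^{r/k-n_k}$. So, for every
$j$, the terms with $k\ge j$ add up to at most $e^{r/j}$ on $|z|=r$.
Hence $g$ is entire and $\log T(r,w)=o(r)$. Also $T(r,w)\ge3$, so
$1/\phi(r)$ is exactly $\min_{1\le t\le r}t^{-1}\log T(t,w)$.

Let $k$ be large and $r_k\le r\le3r_k$. The terms of index greater than
$k$ add up to at most $1$, and $n_{k-1}=n_k^{1/4}$. Therefore
\[
g(r)-(r/r_k)^{n_k}\le4+k(3r_k)^{n_{k-1}}\le\exp(n_k^{1/2})-1 .
\]
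For $r=r_k$ this gives $\log T(r_k,w)\le n_k^{1/2}$. Consequently
\[
\phi(r)\ge n_k^{1/2}\quad\text{and}\quad T(r,w)\le2(r/r_k)^{n_k}
\qquad\text{on }[2r_k,3r_k].
\]
The function $G(z)=g(z+1)-g(z)=\sum b_nz^n$ has $b_n\ge0$ and
$b_{n_k-1}\ge n_kr_k^{-n_k}$. For $n\ge1$, the formula for the Fourier
coefficients of $\operatorname{Re}G$ gives
\[
b_nr^n\le2I(r,|\operatorname{Re}G|)=4m(r,w_1/w)-2b_0\le4m(r,w_1/w).
\]
Thus, on $[2r_k,3r_k]$,
\[
m(r,w_1/w)\ge\frac{n_k}{4r}\Big(\frac r{r_k}\Big)^{n_k}
\ge\frac{T(r,w)}{24k},
\]
whereas $\phi(r)^{-\delta}\le n_k^{-\delta/2}=o(1/k)$. The union of these
intervals has upper density at least $1/3$.
\end{exa}

\begin{exa}\label{ex2}
Let $0<c\le r$. Apply the classical inequality
$\log M(s,f)\le\frac{r+s}{r-s}\,m(r,f)$, where $M$ is the maximum
modulus, to the entire function $f=w_c/w$ with $s=r-c/2$. It yields
\[
\frac{m(r,w_c/w)}{T(r,w)}\ge\frac c{4r}
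\left(\frac{g(r+c/2)}{g(r)}-1\right).
\]
The right side grows faster than every power of $r$ in the following two
cases, while the bounds of Theorem A, divided by $T(r,w)$, do not.
\begin{itemize}
\item[(i)] $g(z)=\cosh\sqrt z$ and $c=r/2$. Here
$\log T(r,w)\le\sqrt r$, so Theorem A cannot hold uniformly in $c$, even
for $|c|\le r/2$.
\item[(ii)] $g(z)=e^{z^2}$ and $c=1$. Here $\log T(r,w)\le r^2$, so
part (b) is false without the condition $\phi_\varepsilon(r)>1$.
\end{itemize}
\end{exa}

\end{document}
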